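\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EY}{\textnormal{EYTab}}
\newcommand{\PY}{\textnormal{PYTab}}

\title{Plethysm Coefficients and Young's Orthogonal Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Rush's theorem that, if $n=2$ or $\lambda$ is rectangular, the coefficient of $s_\lambda$ in $p_{n/d}^d \circ s_\mu$ counts, up to sign, the Yamanouchi tableaux fixed by a power of evacuation or promotion. Both cases come from one trace, which is shown to be independent of a parameter $q$. At $q=1$ it is the plethysm coefficient, and at $q=0$ it counts the fixed points.

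The argument extends Westbury's treatment of promotion on rectangular standard tableaux. It uses \textit{jeu de taquin}, Young's orthogonal form, Schur--Weyl duality, and the braid relations, and it needs no canonical bases, crystals, or ribbon tableaux.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an irreducible polynomial representation of a general linear group, with character $s_\mu$. Rotation of the factors of $M^{\otimes n}$ acts on the multiplicity space of each irreducible constituent. For $d$ dividing $n$, the trace of its $d^{\text{th}}$ power on the multiplicity space indexed by $\lambda$ is the coefficient of $s_\lambda$ in
\[p_{n/d}^d \circ s_\mu = s_\mu\bigl(x_1^{n/d}, x_2^{n/d}, \ldots\bigr)^d.\]
Rush \cite{Rush} proved that, if $n=2$ or $\lambda$ is rectangular, this coefficient is up to sign a number of fixed tableaux, in the spirit of the cyclic sieving phenomenon \cite{RSW}. The objective of this article is an elementary proof that handles both cases at once.

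\subsection{Plethysms}
Let $\mu=(\mu_1,\ldots,\mu_m)$ be a partition, with zero parts allowed. Write $\overline\mu$ for its reverse and $\mu^n$ for its $n$-fold concatenation. The inner product $\langle\ ,\ \rangle$ makes the Schur functions orthonormal, and $v(\lambda):=\sum_i (i-1)\lambda_i$. The remaining terms are defined in section 2.

\begin{thm}[Rush \cite{Rush}] \label{mainevac}
Let $\EY(\lambda,\overline\mu\mu)$ consist of the semistandard tableaux of shape $\lambda$ and content $\overline\mu\mu$ whose reading words are anti-Yamanouchi in $\{1,\ldots,m\}$ and Yamanouchi in $\{m+1,\ldots,2m\}$. Evacuation $\xi$ permutes this set, and
\[|\{T\in\EY(\lambda,\overline\mu\mu) : \xi(T)=T\}| = (-1)^{v(\lambda)}\langle p_2\circ s_\mu, s_\lambda\rangle.\]
\end{thm}

\begin{thm}[Rush \cite{Rush}] \label{mainprom}
Let $\lambda$ be a rectangle with $a$ rows. Let $\PY(\lambda,\mu^n)$ consist of the semistandard tableaux of shape $\lambda$ and content $\mu^n$ whose reading words are Yamanouchi in $\{im+1,\ldots,im+m\}$ for all $0\le i<n$. The $m^{\text{th}}$ power $j$ of promotion permutes this set, $j^n$ is the identity on it, and, for all $d$ dividing $n$,
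\[|\{T\in\PY(\lambda,\mu^n) : j^d(T)=T\}| = (-1)^{d|\mu|(a-1)}\langle p_{n/d}^d\circ s_\mu, s_\lambda\rangle.\]
\end{thm}

\subsection{Characters}
The proof in \cite{Rush} refines the character computations by which Stembridge \cite{Stembridge} and Rhoades \cite{Rhoades} counted the semistandard tableaux fixed by evacuation and promotion. Its main input is that the long element and the long cycle permute a dual canonical basis, up to sign, by these operations \cite{BZ, Rhoades}. Regular crystals then isolate the Yamanouchi tableaux, and ribbon tableaux identify the character values. Rush later shortened the proof of the main input by deducing the statement for promotion from the one for evacuation \cite{RushGlobal}, again with canonical bases.

Other approaches to promotion rely on the Wronski map \cite{Purbhoo}, cluster duality \cite{ShenWeng}, the geometric Satake correspondence \cite{FK}, or Lusztig's based modules \cite{WestburyInv}. The last two treat rotation of invariant tensors in general, which includes the multiplicity spaces above for rectangular $\lambda$. For evacuation there is also a bijective theory, built on domino tableaux \cite{BK, CL, vL}.

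\subsection{Deformations}
The work closest to ours is Westbury's \cite{WestburyInt}, which proves Rhoades's theorem for standard tableaux, that is, the case $\mu=(1)$ of Theorem~\ref{mainprom}. Westbury uses the seminormal representation of the Hecke algebra to join the long cycle at $q=1$ to promotion at $q=0$ through matrices of finite order, whose eigenvalues cannot move. We adopt this idea. Up to normalization, the matrices $t_i$ of section 3 and the identity \eqref{gdef} are also his \cite{WestburyCob}, and the matrices $g_i$ are those of Hoefsmit \cite{Hoefsmit} and Wenzl \cite{Wenzl}.

The obstacle to larger $\mu$, noted at the end of \cite{WestburyInt}, is the need for a suitable basis of the multiplicity space. Our contribution is to do without one. We stay in the span of the standard tableaux and take the coordinate projection onto those containing a given subtableau of shape $\mu$. Its $n$ conjugates under the deformed rotation commute, so their product is an idempotent. At $q=1$ this idempotent cuts out the multiplicity space, and at $q=0$ it imposes the Yamanouchi conditions. The same construction applies to evacuation, with the half twist in place of the rotation.

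Section 2 collects the classical facts that we need. Section 3 constructs the deformation and proves its properties directly. Section 4 contains the trace argument and the proofs of the two theorems.

\section{Background on Tableaux and Characters}

Tableaux are semistandard, and they have entries in $\{1,\ldots,L\}$ for a specified $L$. For standard tableaux, $L$ is the number of boxes. We write $T_{\le b}$ for the subtableau of entries at most $b$. The \textit{reading word} $w(T)$ lists the columns from left to right, each from bottom to top.

\begin{df}
A word is \textit{Yamanouchi} in an interval of letters if, for all $i,i+1$ in the interval, every suffix has at least as many $i$'s as $(i+1)$'s. It is \textit{anti-Yamanouchi} in the interval if, for all such $i,i+1$, every prefix has at most as many $i$'s as $(i+1)$'s.\footnote{These conditions say that the raising, respectively lowering, crystal operators vanish, which is how they are used in \cite{Rush}. Section 2 of the arXiv version of \cite{Rush} words both with suffixes. That is a slip, as $\mu=(1,1)$, $\lambda=(1^4)$ shows.}
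\end{df}

\begin{df}
For $r\le L$, the operation $\partial_r$ changes $T_{\le r}$ as follows: delete the $1$'s, rectify by \textit{jeu de taquin}, subtract $1$ from each entry, and fill the vacated boxes with $r$. \textit{Promotion} is the inverse of $\partial:=\partial_L$. \textit{Evacuation} is $\xi:=\partial_1\partial_2\cdots\partial_L$, with $\partial_L$ applied first.
\end{df}

For a word $w$, let $w|_I$ be the subword of letters in the interval $I$. Let $w^*$ be obtained by reversing $w$ and replacing each $i$ with $L+1-i$. This operation interchanges the Yamanouchi and anti-Yamanouchi conditions. The \textit{standardization} $\std$ of a word or tableau renumbers its entries $1,2,3,\ldots$ in increasing order, taking equal entries from left to right. Thus $w(\std T)=\std w(T)$ and $\std(w^*)=(\std w)^*$.

We use four textbook facts (Fulton \cite{Fulton}, Chapters 2, 3, 5 and Appendix A.1).
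\begin{enumerate}
\item[(K1)] Each word $w$ is Knuth equivalent to the reading word of a unique tableau $P(w)$. A skew tableau with reading word $w$ rectifies to $P(w)$.
\item[(K2)] The maps $w\mapsto w|_I$, $w\mapsto\std w$, and $w\mapsto w^*$ preserve Knuth equivalence.
\item[(K3)] $\xi(P(w))=P(w^*)$.
\item[(K4)] A word on $\{1,\ldots,m\}$ is Yamanouchi of content $\mu$ if and only if $P(w)=Y_\mu$, the tableau of shape $\mu$ whose $i^{\text{th}}$ row is filled with $i$'s.
\end{enumerate}
By (K1), the word $w(\partial T)|_{[1,L-1]}$ is Knuth equivalent to $w(T)|_{[2,L]}$ with $1$ subtracted from each letter. Iterating this, and using (K2) and (K3), we obtain
\begin{align}
(\partial^r T)_{\le b} &= P\bigl(w(T)|_{[r+1,\,r+b]}-r\bigr) \qquad (r+b\le L), \label{promblock}\\
(\xi T)_{\le b} &= P\bigl((w(T)|_{[L-b+1,\,L]})^*\bigr). \label{evacblock}
\end{align}

A \textit{descent} of a standard tableau $S$ is a number $p$ such that $p+1$ precedes $p$ in $w(S)$. By (K2), this can be tested on any Knuth equivalent word. The tableau $S$ is the standardization of a tableau of content $\eta$ if and only if all its descents are partial sums of $\eta$, and that tableau is then unique.

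\begin{lem} \label{stdlem}
For every tableau $T$, we have $\std(\xi T)=\xi(\std T)$. If $T$ is rectangular and has $u$ entries equal to $1$, then $\std(\partial T)=\partial^u(\std T)$.
\end{lem}

\begin{proof}
The first claim follows from (K2), (K3), and $\std(w^*)=(\std w)^*$. In the second, deleting the $u$ largest entries from either side leaves $P(\std(w(T)|_{[2,L]}))$, by \eqref{promblock}. The deleted boxes are those that hold $L$ in $\partial T$. They lie in the bottom row of the rectangle, so a standard tableau can fill them in only one way.
\end{proof}

We turn to characters. Let $\chi^\lambda$ be the irreducible character of the symmetric group indexed by $\lambda$, extended linearly to the group algebra. Let $U$ be a complex vector space. Schur--Weyl duality (\cite{Fulton}, Chapter 8) says that $x\in GL(U)$ and $y\in\mathbb C\mathfrak S_N$ act on $U^{\otimes N}$ with
\begin{equation} \label{SW}
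\tr(xy)=\sum_{\kappa\vdash N}\chi^\kappa(y)\,s_\kappa(x),
\end{equation}
where $s_\kappa$ is evaluated at the eigenvalues of $x$.

\begin{lem} \label{charlem}
Let $\mu\vdash k$ and $\lambda\vdash N=nk$. Let $e\in\mathbb C\mathfrak S_k\subset\mathbb C\mathfrak S_N$ act as a rank-one idempotent on the irreducible $\mathfrak S_k$-module indexed by $\mu$, and as zero on the other irreducibles. Let $\sigma\in\mathfrak S_N$ satisfy $\sigma^n=1$, and suppose that the sets $\sigma^{-i}\{1,\ldots,k\}$ for $0\le i<n$ are disjoint. Put $\pi:=\prod_{i=0}^{n-1}\sigma^{-i}e\sigma^i$. Then, for $d$ dividing $n$,
\[\chi^\lambda(\sigma^d\pi)=\langle p_{n/d}^d\circ s_\mu,s_\lambda\rangle.\]
\end{lem}

\begin{proof}
Take $U=\mathbb C^N$ and $x$ diagonal. By \eqref{SW}, the module $M:=eU^{\otimes k}$ has character $s_\mu$. Arrange the factors of $U^{\otimes N}$ in $n$ groups, the $i^{\text{th}}$ consisting of positions $\sigma^{-i}(1),\ldots,\sigma^{-i}(k)$ in that order. Then $\sigma$ rotates the groups, and $\pi=e^{\otimes n}$ projects onto $M^{\otimes n}$.

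The element $\sigma^d$ permutes the $n$ copies of $M$ in $d$ cycles of length $n/d$. In a basis of eigenvectors of $x$, the diagonal terms for one cycle come from the tensors $b\otimes\cdots\otimes b$, and they sum to $s_\mu(x^{n/d})$. Hence $\tr(x\sigma^d\pi)=s_\mu(x^{n/d})^d$. Now compare coefficients of $s_\lambda$ with \eqref{SW}.
\end{proof}

\section{Braid Group Action on Tableaux}

Fix $\lambda\vdash N$, and let $V$ be the real vector space with the standard tableaux of shape $\lambda$ as an orthonormal basis. For such a tableau $S$, let $c_i(S)$ be the column index minus the row index of the box containing $i$. Let $\tau_iS$ be the filling with $i$ and $i+1$ exchanged. The difference $c_{i+1}(S)-c_i(S)$ is $1$ if these entries share a row and $-1$ if they share a column. Otherwise it has absolute value at least $2$, and $\tau_iS$ is standard.

For $0<q<1$ and a nonzero integer $h$, put
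\[[h]:=\frac{q^h-q^{-h}}{q-q^{-1}},\qquad \beta_h:=\sqrt{1-[h]^{-2}}.\]
The function $1/[h]$ extends continuously to $0\le q\le 1$. It equals $1/h$ at $q=1$, and it vanishes at $q=0$ unless $h=\pm1$. Note that $\beta_{-h}=\beta_h$ and $\beta_{\pm1}=0$.

\begin{df}
For $0\le q\le 1$ and $1\le i<N$, define $t_i\colon V\to V$ by
\begin{equation} \label{tdef}
t_iS:=\frac{1}{[h]}\,S+\beta_h\,\tau_iS,\qquad h=c_{i+1}(S)-c_i(S).
\end{equation}
Put $D_r:=t_{r-1}\cdots t_2t_1$ (so $D_1=1$) and $W:=D_1D_2\cdots D_N$.
\end{df}

Each $t_i$ is a direct sum of $1\times1$ blocks $\pm1$ and $2\times2$ reflection matrices. So all these operators are orthogonal, and they are continuous in $q$.

At $q=1$, formula \eqref{tdef} is Young's orthogonal form (\cite{JK}, Section 3.4): letting the transposition $(i\ \,i{+}1)$ act by $t_i$ makes $V$ the irreducible $\mathfrak S_N$-module $V^\lambda$ with character $\chi^\lambda$. At the other endpoint we find \textit{jeu de taquin}.

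\begin{prop} \label{zero}
Let $q=0$. Then $WS=(-1)^{v(\lambda)}\xi S$ for all standard $S$. If $\lambda$ is a rectangle with $a$ rows, then $D_NS=(-1)^{a-1}\partial S$.
\end{prop}

\begin{proof}
At $q=0$, the operator $t_i$ fixes $S$ if $i$ and $i+1$ share a row, negates $S$ if they share a column, and exchanges them otherwise. Apply $t_1,\ldots,t_{r-1}$ in turn, and regard the box that holds $i$ just before step $i$ as a hole. Step $i$ relabels the entry $i+1$ as $i$, and moves it into the hole exactly when it is the right or lower neighbor of the hole. The entries are treated in increasing order, so the smaller neighbor is always the one that moves. This is the slide defining $\partial_r$ (cf.\ \cite{Stanley}), with a sign for each downward step of the hole. Hence
\[D_rS=(-1)^{\rho-1}\partial_rS,\]
where $\rho$ is the row of $r$ in $\partial_rS$. For a rectangle and $r=N$, we have $\rho=a$. In the course of $\partial_1\cdots\partial_N$, each box of $\lambda$ is the final position of the hole exactly once, so the signs multiply to $(-1)^{v(\lambda)}$.
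\end{proof}

For the rest of this section, let $0<q<1$. Define diagonal operators by $X_iS:=q^{c_i(S)}S$, and put
\begin{equation} \label{gdef}
g_i:=X_{i+1}\,t_i\,X_i^{-1}.
\end{equation}
With $h$ as in \eqref{tdef}, this says that
\[g_iS=\alpha_hS+\beta_h\,\tau_iS,\qquad\text{where}\quad \alpha_h:=\frac{q^h}{[h]}=\frac{q-q^{-1}}{1-q^{-2h}}.\]
In particular, $g_i$ is symmetric. The next proposition is well known \cite{Hoefsmit, Wenzl}, and we include its verification.

\begin{prop} \label{braid}
We have $g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}$, and $g_ig_{i'}=g_{i'}g_i$ for $|i-i'|\ge2$.
\end{prop}

\begin{proof}
The second relation holds because the two operators involve disjoint pairs of entries. For the first, put $\tau:=\tau_i$, $\tau':=\tau_{i+1}$, and
\[x:=c_{i+1}(S)-c_i(S),\qquad y:=c_{i+2}(S)-c_{i+1}(S),\qquad z:=x+y.\]
Entries on one diagonal differ by at least $3$, so $x$, $y$, $z$ are nonzero. We may therefore apply the formulas for $g_i$ and $g_{i+1}$ to all six rearrangements of $i,i+1,i+2$ in $S$. Nonstandard fillings receive coefficient zero, because $\beta_{\pm1}=0$. The exchange $\tau$ replaces $(x,y)$ with $(-x,z)$, and $\tau'$ replaces it with $(z,-y)$. Expanding, and using the identities
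\[\beta_x^2=1+\alpha_x\alpha_{-x},\qquad \alpha_x\alpha_y+\alpha_{-x}\alpha_z=\alpha_y\alpha_z\]
on the coefficients of $S$ and $\tau S$, we get
\begin{align*}
g_ig_{i+1}g_iS={}&(\alpha_z+\alpha_x\alpha_y\alpha_z)\,S+\alpha_z\bigl(\beta_x\alpha_y\,\tau S+\alpha_x\beta_y\,\tau'S\bigr)\\
&+\beta_z\bigl(\beta_x\alpha_y\,\tau'\tau S+\alpha_x\beta_y\,\tau\tau'S\bigr)+\beta_x\beta_y\beta_z\,\tau\tau'\tau S.
\end{align*}
The expansion of $g_{i+1}g_ig_{i+1}S$ is obtained by interchanging $x$ with $y$ and $\tau$ with $\tau'$. This leaves the right-hand side unchanged.
\end{proof}

Put $\delta_r:=g_{r-1}\cdots g_2g_1$ and $\Delta:=\delta_1\delta_2\cdots\delta_N$. Then $\Delta$ is the image of the half twist, so the following classical consequences of the braid relations apply \cite{Garside, KT}. The product defining $\Delta$ is unchanged when read backwards, and
\begin{equation} \label{twist}
\Delta^{-1}g_i\Delta=g_{N-i},\qquad \delta_N^{-1}g_i\delta_N=g_{i+1}\ \ (i\le N-2),\qquad \delta_N^N=\Delta^2.
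\end{equation}

\begin{prop} \label{order}
Let $0<q<1$.
\begin{enumerate}
\item[(i)] $W^2=1$ and $W^{-1}g_iW=g_{N-i}$.
\item[(ii)] If $\lambda$ is rectangular, then $D_N^N=1$ and $D_N^{-1}g_iD_N=g_{i+1}$ for $i\le N-2$.
\item[(iii)] Let $Q$ be a standard tableau with $k\le N$ boxes, and let $E$ be the orthogonal projection onto the span of the tableaux $S$ with $S_{\le k}=Q$. Then $E$ lies in the unital algebra generated by $g_1,\ldots,g_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $X_1=1$, the product of the operators \eqref{gdef} telescopes to
\begin{equation} \label{telescope}
\delta_r=X_rD_r.
\end{equation}

(i) The operator $X_r$ commutes with $D_1,\ldots,D_{r-1}$, which do not move the entry $r$. Hence $\Delta=X_1\cdots X_NW$. Here $X_1\cdots X_N$ is a positive scalar, because $\sum_ic_i(S)$ depends only on $\lambda$. The $g_i$ are symmetric and $\Delta$ equals its reversal, so $\Delta$ is symmetric. Thus $W$ is symmetric and orthogonal, and $W^2=1$. The conjugation formula follows from \eqref{twist}.

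(ii) A rectangle has only one box that can hold $N$, so $X_N$ is a positive scalar. By \eqref{telescope} and \eqref{twist}, the conjugation formula holds, and $D_N^N$ is a positive multiple of $W^2=1$. Being orthogonal, it equals $1$.

(iii) Since $D_r$ is orthogonal, \eqref{telescope} gives
\[X_r^2=\delta_r\delta_r^{\mathsf T}=g_{r-1}\cdots g_1\,g_1\cdots g_{r-1}.\]
The boxes that can be added to a diagram lie on distinct diagonals, so $S_{\le k}=Q$ if and only if $c_r(S)=c_r(Q)$ for all $r\le k$. Therefore $E$ is a product of spectral projections of $X_1^2,\ldots,X_k^2$, and so it is a polynomial in these operators.
\end{proof}

\section{Proofs of Theorems~\ref{mainevac} and \ref{mainprom}}

Put $k:=|\mu|$ and $N:=|\lambda|$. Both theorems are trivial if $N\ne nk$ or $k=0$, so assume $N=nk>0$. We treat two cases in parallel. In each, $\gamma$ acts on the tableaux of shape $\lambda$ with entries at most $mn$, while $\hat\gamma$ acts on the standard tableaux of shape $\lambda$, and $G$ acts on $V$:
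\[
\begin{array}{ll|cccc}
 & & \gamma & \hat\gamma & G & \epsilon\\ \hline
\text{(Ev)} & n=2 & \xi & \xi & W & (-1)^{v(\lambda)}\\
\text{(Pr)} & \lambda\text{ a rectangle with $a$ rows} & \partial^m & \partial^k & D_N^k & (-1)^{k(a-1)}
\end{array}
\]
Proposition~\ref{zero} says that $GS=\epsilon\,\hat\gamma S$ at $q=0$.

\begin{thm} \label{key}
Let $Q$ be a standard tableau of shape $\mu$, and let $\mathcal S(Q)$ be the set of standard tableaux $S$ of shape $\lambda$ with $(\hat\gamma^iS)_{\le k}=Q$ for all $0\le i<n$. Then $\hat\gamma^n=1$, so $\hat\gamma$ permutes $\mathcal S(Q)$. For $d$ dividing $n$,
\[|\{S\in\mathcal S(Q):\hat\gamma^dS=S\}|=\epsilon^d\,\langle p_{n/d}^d\circ s_\mu,s_\lambda\rangle.\]
\end{thm}

\begin{proof}
Let $E$ be the projection of Proposition~\ref{order}(iii), which does not depend on $q$. For $0\le q\le1$, put
\[E_i:=G^{-i}EG^i,\qquad \Pi:=E_0E_1\cdots E_{n-1},\qquad f(q):=\tr(G^d\Pi).\]

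\textit{The function $f$ is constant.} Let $0<q<1$. By Proposition~\ref{order}, we have $G^n=1$, and $E_i$ lies in the algebra generated by $g_{ik+1},\ldots,g_{ik+k-1}$ for $0\le i<n$. These $n$ algebras commute with one another, so $\Pi$ is an idempotent. Conjugation by $G$ permutes the $E_i$ cyclically, so $\Pi$ commutes with $G$. Every eigenvalue of $G^d\Pi$ is therefore $0$ or an $n^{\text{th}}$ root of unity, and $f$ takes only finitely many values on $(0,1)$. As $f$ is continuous on $[0,1]$, it is constant.

\textit{The value at $q=0$.} Here $G=\epsilon\hat\gamma$, and $G^n=1$ by continuity, so $\hat\gamma^n=1$. The operator $E_i$ is the coordinate projection onto the tableaux $S$ with $(\hat\gamma^iS)_{\le k}=Q$, so $\Pi$ is the coordinate projection onto $\mathcal S(Q)$. Hence
\[f(0)=\epsilon^d\,|\{S\in\mathcal S(Q):\hat\gamma^dS=S\}|.\]

\textit{The value at $q=1$.} Here $V=V^\lambda$, and $G$ is the action of a permutation $\sigma$. It is $p\mapsto N+1-p$ in case (Ev), and $p\mapsto p-k\pmod N$ in case (Pr). By \eqref{tdef}, the restriction of $V$ to $\mathfrak S_k$ is a direct sum of orthogonal forms $V^\nu$, one for each placement of the entries greater than $k$. So $E$ is the action of the element $e\in\mathbb C\mathfrak S_k$ that projects $V^\mu$ orthogonally onto the line through $Q$ and kills the other irreducibles. Lemma~\ref{charlem} now gives
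\[f(1)=\chi^\lambda(\sigma^d\pi)=\langle p_{n/d}^d\circ s_\mu,s_\lambda\rangle.\qedhere\]
\end{proof}

It remains to undo the standardization.

\begin{cor} \label{semi}
Let $R$ be a tableau of shape $\mu$ with entries at most $m$. Let $\mathcal T(R)$ be the set of tableaux $T$ of shape $\lambda$, with entries at most $mn$, such that $(\gamma^iT)_{\le m}=R$ for all $0\le i<n$. Then $\gamma$ permutes $\mathcal T(R)$, its $n^{\text{th}}$ power is the identity there, and, for $d$ dividing $n$,
\[|\{T\in\mathcal T(R):\gamma^dT=T\}|=\epsilon^d\,\langle p_{n/d}^d\circ s_\mu,s_\lambda\rangle.\]
\end{cor}

\begin{proof}
Let $\eta$ be the content of $R$, and put $Q:=\std R$. Let $\mathcal B$ be the set of tableaux of shape $\lambda$ whose content is $\eta\overline\eta$ in case (Ev), and $\eta^n$ in case (Pr). Since $\xi$ reverses contents and $\partial$ rotates them, $\mathcal B$ is stable under $\gamma$ and contains $\mathcal T(R)$.

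On $\mathcal B$, standardization is injective, and $\std(\gamma T)=\hat\gamma(\std T)$ by Lemma~\ref{stdlem}. For $T\in\mathcal B$, the tableau $(\gamma^iT)_{\le m}$ has content $\eta$, so it equals $R$ exactly when its standardization $(\hat\gamma^i\std T)_{\le k}$ equals $Q$. Thus $T\in\mathcal T(R)$ if and only if $\std T\in\mathcal S(Q)$.

By Theorem~\ref{key}, it now suffices to show that each $S\in\mathcal S(Q)$ lies in $\std(\mathcal B)$. Let $0<p<k$. In case (Pr), formula \eqref{promblock} shows that $ik+p$ is a descent of $S$ if and only if $p$ is a descent of $(\partial^{ik}S)_{\le k}=Q$. In case (Ev), formula \eqref{evacblock} shows likewise that each of $p$ and $N-p$ is a descent of $S$ if and only if $p$ is a descent of $Q$. The descents of $Q$ are partial sums of $\eta$, and any descent of $S$ not considered so far is a multiple of $k$. So all descents of $S$ are partial sums of the content defining $\mathcal B$, as required.
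\end{proof}

\subsection{Proof of Theorem~\ref{mainevac}}
Take case (Ev), and let $R:=\xi(Y_\mu)$, where evacuation is performed on the alphabet $\{1,\ldots,m\}$. By (K3) and (K4), a word $w$ on this alphabet is anti-Yamanouchi of content $\overline\mu$ if and only if $P(w)=R$.

A tableau $T$ of shape $\lambda$ with entries at most $2m$ lies in $\EY(\lambda,\overline\mu\mu)$ if and only if both $w(T)|_{[1,m]}$ and $(w(T)|_{[m+1,2m]})^*$ are anti-Yamanouchi of content $\overline\mu$. By \eqref{evacblock}, this means that $T_{\le m}=(\xi T)_{\le m}=R$. Hence $\EY(\lambda,\overline\mu\mu)=\mathcal T(R)$, and Corollary~\ref{semi} with $d=1$ gives the theorem. \qed

\subsection{Proof of Theorem~\ref{mainprom}}
Take case (Pr). By (K4) and \eqref{promblock}, the word $w(T)|_{[im+1,\,im+m]}-im$ is Yamanouchi of content $\mu$ if and only if $(\partial^{im}T)_{\le m}=Y_\mu$. Hence $\PY(\lambda,\mu^n)=\mathcal T(Y_\mu)$. Since $j=\gamma^{-1}$, the maps $j^d$ and $\gamma^d$ have the same fixed points, and Corollary~\ref{semi} gives the theorem. \qed

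\begin{rem}
The fixed-point counts of Stembridge \cite{Stembridge} and Rhoades \cite{Rhoades} are consequences of this argument. Take $d=1$ in Corollary~\ref{semi}, and sum over all $R$ of a given content $\eta$. The number of $\gamma$-fixed tableaux of content $\eta\overline\eta$, respectively $\eta^n$, comes out as $\epsilon\,\langle p_n\circ h_\eta,s_\lambda\rangle$, where $h_\eta$ is the complete homogeneous symmetric function. By \cite{LLT}, this is the number of $n$-ribbon tableaux of shape $\lambda$ and content $\eta$.
\end{rem}

\end{document}
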